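\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\GRic}{\operatorname{GRic}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\AT}{AdS_5\times T^{1,1}}

\title{\boldmath Inhomogeneous Yang-Baxter Deformations of $AdS_5\times T^{1,1}$ and their Supergravity Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct complete type IIB backgrounds for Yang-Baxter deformations of $\AT$ whose $r$-matrix solves the modified classical Yang-Baxter equation. The generalized supergravity equations reduce exactly to algebraic equations for the invariant metric, RR fluxes and Killing vector that are being deformed, and we find all their solutions with five-form flux. The Sasaki-Einstein metric is excluded, but there are three one-parameter families of squashed metrics. One of them gives an $\eta$-deformation of the Klebanov-Witten background, whose NSNS and RR fields we write in closed form. It admits fifteen further twist parameters and has the dipole and Schr\"odinger backgrounds as limits.}

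\begin{document}
\maketitle

\section{Introduction}

The best understood example of the AdS/CFT correspondence \cite{Maldacena} involves type IIB strings in $AdS_5\times S^5$, whose $\sigma$-model is integrable \cite{BPR}. Yang-Baxter deformations \cite{Klimcik} modify this model by means of an $r$-matrix and come in two kinds. They are called homogeneous when the $r$-matrix solves the classical Yang-Baxter equation (CYBE) \cite{KMY}, and inhomogeneous when it solves the modified equation (mCYBE) \cite{DMV}. The latter produce the $\eta$-deformed background \cite{ABF}. It solves the generalized supergravity equations \cite{AFHRT}, which contain an extra Killing vector $I$ and are the conditions for kappa symmetry of the Green-Schwarz string \cite{WT}.

Homogeneous deformations are by now understood on any background with isometries. Abelian $r$-matrices give TsT transformations \cite{OvT}. In general the deformed fields follow from non-abelian T-duality \cite{BW18}, or from the open-closed string map together with a rule for the Page forms \cite{BKOS,BOSY}, and they solve ordinary supergravity when the $r$-matrix is unimodular \cite{BW16}. Inhomogeneous deformations are much more rigid, since the mCYBE leaves terms in the field equations which have to cancel among the different factors of spacetime. Their supergravity embeddings have been found for products of symmetric spaces \cite{AFHRT,AOY,SV}.

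The natural case to try next is $\AT$, the dual of the Klebanov-Witten theory \cite{KW}. Here $T^{1,1}$ is homogeneous but not symmetric, there is no supercoset, and the string is chaotic \cite{BPZ}. Its three-parameter $\beta$-deformation was obtained from an abelian $r$-matrix in \cite{CMY}. Rado, Rivelles and S\'anchez then found the metric and $B$-field of three-parameter dipole and Schr\"odinger deformations \cite{RRS20}, leaving the RR fields for future work. Later they computed the metric and $B$-field for a solution of the mCYBE \cite{RRS21}, without a dilaton or RR fields. Araujo, \'O Colg\'ain and Yavartanoo had argued that an inhomogeneous deformation of $\AT$ should exist in generalized supergravity \cite{AOY}, but to our knowledge none has been constructed.

In this paper we construct these backgrounds, treating all solutions of the CYBE and of the mCYBE on the bosonic isometry algebra at once. The new feature of $T^{1,1}$ is that the deformation bivector is not Poisson when the mCYBE is used. As a consequence it is not enough to rescale the five-form, as one does for $AdS_5\times S^5$. One has to squash $T^{1,1}$ and turn on other fluxes before deforming. We find all the invariant ways of doing so with five-form flux and no initial $B$-field. They form three one-parameter families, and each leads to sixteen-parameter families of complete backgrounds. The backgrounds of \cite{RRS20} are recovered as limits.

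In section \ref{sec:coset} we describe the invariant fields on $\AT$ and the tensors defined by an $r$-matrix. In section \ref{sec:def} we solve the field equations and present the backgrounds. Section \ref{sec:concl} contains our conclusions. The reduction of the field equations is derived in appendix \ref{app:eq}, and the $\so(2,4)$ conventions are in appendix \ref{app:so}.

\section{Invariant fields on the \texorpdfstring{$\AT$}{AdS5xT11} coset}\label{sec:coset}

We use the extended coset of \cite{CMY},
\begin{equation}
\AT=\frac{SO(2,4)}{SO(1,4)}\times\frac{SU(2)\times SU(2)\times U(1)_R}{U(1)\times U(1)},
\end{equation}
with isometry algebra $\g=\so(2,4)\oplus\su(2)\oplus\su(2)\oplus\mathfrak u(1)$. By a \emph{seed} we mean a $\g$-invariant metric $g$, self-dual sum of odd forms $\hat F$ and vector $\hat I$. The seed is the input of the deformation, and it is not required to solve any field equation by itself.

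The two $U(1)$'s in the denominator rotate two tangent planes of $T^{1,1}$ independently. Hence, after fixing the overall scale, the most general invariant metric is
\begin{equation}\label{seedg}
ds^2=ds^2_{AdS_5}+\sum_{\al=1}^2a_\al\left(d\theta_\al^2+\sin^2\!\theta_\al\, d\phi_\al^2\right)+b\left(d\phi_3+\cos\theta_1d\phi_1+\cos\theta_2d\phi_2\right)^2,
\end{equation}
with $a_\al,b>0$ and
\begin{equation}
ds^2_{AdS_5}=-(1+\rho^2)dt^2+\frac{d\rho^2}{1+\rho^2}+\rho^2\left(d\zeta^2+\cos^2\!\zeta\, d\psi_1^2+\sin^2\!\zeta\, d\psi_2^2\right).
\end{equation}
The Sasaki-Einstein metric has $a_\al=1/6$ and $b=1/9$. We take the frame
\begin{equation}
e^{2\al-1}=\sqrt{a_\al}\sin\theta_\al d\phi_\al,\qquad e^{2\al}=\sqrt{a_\al}\,d\theta_\al,\qquad e^5=\sqrt b\Big(d\phi_3+\sum_\al\cos\theta_\al d\phi_\al\Big),
\end{equation}
and define $J_\al=e^{2\al-1}\wedge e^{2\al}$ and $n_\al=\sqrt b/a_\al$, so that $dJ_\al=0$ and $de^5=n_1J_1+n_2J_2$. The Ricci tensor is $-4g$ on $AdS_5$, while on $T^{1,1}$ it is diagonal with
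\begin{equation}\label{ricci}
R_{2\al-1,2\al-1}=R_{2\al,2\al}=\frac1{a_\al}-\frac{n_\al^2}{2},\qquad R_{55}=\frac{n_1^2+n_2^2}{2}.
\end{equation}

The invariant forms are generated by $e^5$, $J_\al$ and $\vol_A=\rho^3\sin\zeta\cos\zeta\,dt\wedge d\rho\wedge d\zeta\wedge d\psi_1\wedge d\psi_2$. Self-duality means $F_5=*F_5$, $F_7=-{*F_3}$ and $F_9=*F_1$. With the orientation $e^{12345}\wedge\vol_A$, the rest of the seed is then
\begin{equation}\label{seedF}
\begin{gathered}
\hat F=e^5\wedge\varphi+\vol_A\wedge\tilde\varphi,\qquad \hat I=\nu\, e_5=\frac{\nu}{\sqrt b}\,\p_{\phi_3},\\
\varphi=\ell+p_1J_1+p_2J_2+m\,J_1\wedge J_2,\qquad \tilde\varphi=m-p_2J_1-p_1J_2+\ell\,J_1\wedge J_2,
\end{gathered}
\end{equation}
where $\ell,p_\al,m,\nu$ are constants. We assume that there is five-form flux, $m\neq0$.

Let $K_i$ be Killing vectors spanning $\g$, with $[K_i,K_j]=f_{ij}{}^kK_k$. A real $r$-matrix $r=\frac12r^{ij}K_i\wedge K_j$, where $U\wedge V=U\otimes V-V\otimes U$, has the Yang-Baxter tensor
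\begin{equation}
Y^{ijk}=r^{il}r^{jm}f_{lm}{}^k+r^{jl}r^{km}f_{lm}{}^i+r^{kl}r^{im}f_{lm}{}^j.
\end{equation}
The CYBE is $Y=0$, and the mCYBE states that $Y$ is $\g$-invariant. We assume the latter, which includes the former. We will need the spacetime tensors
\begin{equation}\label{tensors}
\beta^{mn}=r^{ij}K_i^mK_j^n,\qquad \Y^{mnp}=Y^{ijk}K_i^mK_j^nK_k^p,\qquad W^{mn}=\tfrac12Y^{ijk}f_{ij}{}^lK_l^mK_k^n.
\end{equation}
The trivector $\Y$ is proportional to the Schouten bracket $[\beta,\beta]$.

For the two $\su(2)$'s we choose
\begin{equation}
X^\al_1=\cos\phi_\al\,\p_{\theta_\al}-\sin\phi_\al\,\Upsilon_\al,\qquad X^\al_2=\sin\phi_\al\,\p_{\theta_\al}+\cos\phi_\al\,\Upsilon_\al,\qquad X_3^\al=-\p_{\phi_\al},
\end{equation}
with $\Upsilon_\al=\cot\theta_\al\,\p_{\phi_\al}-\csc\theta_\al\,\p_{\phi_3}$, which satisfy $[X^\al_1,X^\al_2]=X^\al_3$ and its cyclic permutations. There is one invariant three-tensor for each simple factor of $\g$, so that
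\begin{equation}\label{Ygen}
Y=c_0Y_0+y_1\,X^1_1\wedge X^1_2\wedge X^1_3+y_2\,X^2_1\wedge X^2_2\wedge X^2_3,
\end{equation}
with $Y_0$ normalized in appendix \ref{app:so}. The projection of $\g$ onto each $\su(2)$ is a homomorphism. If the projection of $r$ is $r^{ab}=\epsilon^{abc}\varrho_c$ we get $y_\al=|\varrho|^2$, and therefore
\begin{equation}
c_\al\equiv y_\al a_\al^2\geq0.
\end{equation}
Now, in the orthonormal frame,
\begin{equation}\label{killframe}
\begin{gathered}
\p_{\theta_\al}=\sqrt{a_\al}\,e_{2\al},\qquad \Upsilon_\al=\sqrt{a_\al}\cos\theta_\al\,e_{2\al-1}-\sqrt b\sin\theta_\al\,e_5,\\
\p_{\phi_\al}=\sqrt{a_\al}\sin\theta_\al\,e_{2\al-1}+\sqrt b\cos\theta_\al\,e_5.
\end{gathered}
\end{equation}
On $T^{1,1}$ we have $W=\sum_{\al,a}y_\al X^\al_a\otimes X^\al_a$. Using \eqref{killframe} and appendix \ref{app:so}, the nonzero components of $\Y$ and $W$ are
\begin{equation}\label{YW}
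\begin{gathered}
\Y_{125}=c_1n_1,\qquad \Y_{345}=c_2n_2,\qquad W|_{AdS_5}=-4c_0\,g|_{AdS_5},\\
W_{2\al-1,2\al-1}=W_{2\al,2\al}=\frac{c_\al}{a_\al},\qquad W_{55}=c_1n_1^2+c_2n_2^2.
\end{gathered}
\end{equation}
Notice that $\Y$ vanishes on $AdS_5$ but not on $T^{1,1}$.

\section{Deformed backgrounds}\label{sec:def}

Following \cite{BKOS,BOSY}, the deformed fields are defined by
\begin{equation}\label{map}
\begin{gathered}
G+B=\left(g^{-1}+\beta\right)^{-1},\qquad e^{-2\Phi}=\det(1+\beta g),\qquad I=\hat I+\tfrac12r^{ij}[K_i,K_j],\\
e^B\wedge F=e^{\Omega}\hat F,\qquad \Omega=\tfrac12\beta^{mn}\iota_m\iota_n,
\end{gathered}
\end{equation}
on the region $\det(1+\beta g)>0$, which we take to be nonempty. The first relation is the matrix inversion which gives the metric and $B$-field of the Yang-Baxter $\sigma$-model. We have extended the usual prescription by allowing for $\hat I$.

With $H=dB$ and $\X=d\Phi+\iota_IB+G(I,\cdot)$, the generalized type IIB equations \cite{AFHRT,WT} require $I$ to preserve all the fields, and
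\begin{align}
R_{mn}-\tfrac14H_{mpq}H_n{}^{pq}+2\nabla_n\X_m+\tfrac12\nabla^pH_{mnp}-\X^pH_{mnp}&=e^{2\Phi}\,T_{mn}(G,F),\label{gse1}\\
R-\tfrac1{12}H^2+4\nabla\!\cdot\!\X-4\X^2&=0,\label{gse2}\\
(d-\iota_I)\left(e^B\wedge F\right)&=0.\label{gse3}
\end{align}
The symmetric and antisymmetric parts of \eqref{gse1} are the Einstein and $B$-field equations. The source is
\begin{equation}\label{source}
T_{mn}(G,F)=\frac14\sum_{k}\Big(\langle\iota_mF_k,\iota_nF_k\rangle_G-\langle\iota_n\iota_mF_{k+2},F_k\rangle_G\Big),
\end{equation}
where $\langle\,,\rangle_G$ is the contraction of two $q$-forms divided by $q!$. For $I=0$ these are the equations of ordinary supergravity.

We show in appendix \ref{app:eq} that the fields \eqref{map} solve \eqref{gse1}--\eqref{gse3} if and only if the seed satisfies
\begin{align}
R_{ab}+W_{ab}+\tfrac14\Y_{acd}\Y_b{}^{cd}+2\nabla_b\hat I_a-\Y_{abc}\hat I^c&=T_{ab}(g,\hat F),\label{s1}\\
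R-W^a{}_a-\tfrac1{12}\Y_{abc}\Y^{abc}-4\hat I^2&=0,\label{s2}\\
\left(d-\iota_{\hat I}-\tfrac16\Y^{abc}\iota_a\iota_b\iota_c\right)\hat F&=0,\label{s3}
\end{align}
where all curvatures and contractions now refer to $g$. These equations are exact in $r$ and depend on it only through $Y$. The terms in $W$ were found at second order in \cite{BOSY,AOY}, and the fact that Poisson-Lie symmetry makes the field equations algebraic was proved in general in \cite{SV}.\footnote{Two known cases provide checks. For $AdS_5\times S^5$ one has $\Y=0$ and $W_{ab}=\varkappa^2R_{ab}$, so the only change in the seed is the factor $\sqrt{1+\varkappa^2}$ in the five-form. On a unit $S^3$, with $y_1=\gamma^2$ and $y_2=\delta^2$, the correction to \eqref{s2} is $-[96(\gamma^2+\delta^2)+(\gamma^2-\delta^2)^2]/128$. Up to the overall factor, these are the $S^3$ terms in eq.~(3.14) of \cite{AOY}, which was obtained from the deformed metric directly.}

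\subsection{Classification of the Seeds}\label{sec:class}

Let us insert \eqref{ricci}, \eqref{seedF} and \eqref{YW} in these equations and write $M=\frac14(m^2+\ell^2+p_1^2+p_2^2)$. By invariance, the only independent components of \eqref{s1} are those along $AdS_5$ and the components $55$, $11$, $33$, $12$ and $34$. They give
\begin{align}
4(1+c_0)&=M,\label{eA}\\
n_1^2(1+c_1)^2+n_2^2(1+c_2)^2&=2M,\label{eF}\\
\frac{1+c_1}{a_1}-\frac{n_1^2}2(1-c_1^2)&=\frac14\left(m^2-\ell^2+p_1^2-p_2^2\right)\quad\text{and }1\leftrightarrow2,\label{eS}\\
2\nu n_1(1+c_1)&=\ell p_1+mp_2\quad\text{and }1\leftrightarrow2.\label{eB}
\end{align}
Equation \eqref{s2} reads
\begin{equation}
-20(1-c_0)+\sum_\al\left[\frac{2(1-c_\al)}{a_\al}-\frac{n_\al^2}2(1+c_\al)^2\right]-4\nu^2=0,
\end{equation}
which by \eqref{eA} and \eqref{eF} is
\begin{equation}\label{eD}
2M+\frac{1-c_1}{a_1}+\frac{1-c_2}{a_2}-2\nu^2=20.
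\end{equation}
The term $\vol_A\wedge\tilde\varphi$ solves \eqref{s3} identically. The other term gives an eigenvalue problem,
\begin{equation}\label{eR}
(N_1+N_2)\,\varphi=\nu\,\varphi,\qquad N_\al=n_\al\left(J_\al\wedge{}+c_\al\,\iota_{2\al}\iota_{2\al-1}\right).
\end{equation}

Up to the exchange of the two spheres and the overall sign of $\hat F$, the solutions of \eqref{eA}--\eqref{eR} with $m\neq0$ and $c_\al\geq0$ are precisely the following. All of them have $y_1=y_2\equiv y$.

\paragraph{Family I.} For $0<|\eta|<1$ and $\varkappa=2\eta/(1-\eta^2)$,
\begin{equation}\label{famI}
\begin{gathered}
a_1=a_2=\frac{1-\eta^2}6,\qquad b=\frac19,\qquad c_0=\varkappa^2,\qquad y=9\varkappa^2,\qquad \nu=2\varkappa,\\
\varphi=\frac4{1-\eta^2}\,(\eta+J_1)\wedge(\eta+J_2).
\end{gathered}
\end{equation}

\paragraph{Family II.} For $0\leq x<1$ and $Q=5+2x+2x^2+2x^3+5x^4$,
\begin{equation}\label{famII}
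\begin{gathered}
a_1=a_2=a=\frac{Q}{10(1-x)(3+4x+3x^2)},\qquad b=\frac{20(1+x^2)}Q\,a^2,\qquad y=\frac x{a^2},\\
c_0=\frac{8x(1+x+x^2)}Q,\qquad \nu=0,\qquad \varphi=(1+x)\sqrt{\frac{80}{Q}}\,\left(J_1\wedge J_2-x\right).
\end{gathered}
\end{equation}

\paragraph{Family III.} For $2-\sqrt3<x<(3-\sqrt5)/2$ and $\delta=(1-x)^2/(1+x^2)$,
\begin{equation}\label{famIII}
\begin{gathered}
a_1+a_2=\frac{(1-x)\,\delta}{2(3\delta-1)},\qquad a_1a_2=\frac{(1-x)^2\,\delta}{8(3\delta-1)(1+2\delta)},\qquad b=\frac{\delta}{2(1+2\delta)},\\
y=\frac{x}{a_1a_2},\qquad c_0=\frac{2x}{1+x^2},\qquad\nu=0,\qquad\varphi=\frac{4(1+x)}{1+x^2}\left(J_1\wedge J_2-x\right).
\end{gathered}
\end{equation}

To prove this, suppose first that $\nu\neq0$. On the span of $1$ and $J_\al$, the operator $N_\al$ has the eigenvectors $s_\al+J_\al$, where $s_\al=\pm\sqrt{c_\al}$, with eigenvalues $s_\al n_\al$. If both $c_\al$ are positive, the four sums $s_1n_1+s_2n_2$ can coincide only at zero. If $c_\al=0$, then $N_\al$ is nilpotent with kernel spanned by $J_\al$. In all cases a nonzero eigenvalue of $N_1+N_2$ has a one-dimensional eigenspace, so that
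\begin{equation}
\varphi=m\,(s_1+J_1)\wedge(s_2+J_2),\qquad\nu=s_1n_1+s_2n_2,\qquad M=\tfrac14m^2(1+c_1)(1+c_2).
\end{equation}
In terms of $w_\al=n_\al(1+c_\al)>0$ and $t_\al=s_\al/(1+c_\al)$, equations \eqref{eF}--\eqref{eB} become
\begin{equation}\label{wt}
w_1^2+w_2^2=2M,\qquad \frac{w_\al}{\sqrt b}=\frac{1-c_\al}{1+c_\al}\left(M+\frac{w_\al^2}2\right),\qquad \nu w_\al=2Mt_\al.
\end{equation}
The second equation forces $c_\al<1$. Put $w_\al^2=2Mx_\al$, so that $0<x_\al<1$ and $t_\al^2=\nu^2x_\al/2M$. Squaring the second equation and using $(1-c_\al)^2/(1+c_\al)^2=1-4t_\al^2$, we get
\begin{equation}
\frac2{Mb}=\frac{(1+x_\al)^2}{x_\al}-\frac{2\nu^2}M(1+x_\al)^2.
\end{equation}
The right-hand side is strictly decreasing for $0<x_\al<1$. Hence $w_1=w_2$ and $t_1=t_2$. Since $|s_\al|<1$, it follows that $s_1=s_2\equiv\eta$, $n_1=n_2\equiv n$ and $a_1=a_2\equiv a$. Then \eqref{wt} is equivalent to
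\begin{equation}
M=n^2(1+\eta^2)^2,\qquad m^2=4n^2,\qquad\nu=2n\eta,\qquad\frac1a=\frac32n^2(1-\eta^2),
\end{equation}
and \eqref{eD} becomes $5n^2(1-\eta^2)^2=20$. Thus $n=2/(1-\eta^2)$, and \eqref{eA} gives $c_0=\varkappa^2$. This is family I.

Suppose now that $\nu=0$. The components of \eqref{eR} are
\begin{equation}
n_1\ell+c_2n_2m=n_2\ell+c_1n_1m=0,\qquad n_2p_1+n_1p_2=c_1n_1p_1+c_2n_2p_2=0.
\end{equation}
The first pair gives $y_1=y_2\equiv y$ and $\ell=-xm$, with $x=ya_1a_2\geq0$. Then \eqref{eB} gives $p_2=xp_1$, so that $(n_2+xn_1)p_1=0$ and $p_1=p_2=0$. Writing $S=a_1+a_2$ and $P=a_1a_2$, we have $M=m^2(1+x^2)/4$, and \eqref{eS} is
\begin{equation}\label{eS0}
\frac1{a_\al}+ya_\al-\frac b2\left(\frac1{a_\al^2}-y^2a_\al^2\right)=M\,\frac{1-x^2}{1+x^2}.
\end{equation}
The difference of these two equations factorizes,
\begin{equation}\label{fact}
(a_2-a_1)\left[\frac{1-x}P-\frac{bS(1+x^2)}{2P^2}\right]=0.
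\end{equation}

If $a_1=a_2=a$, then $c_\al=x$, and \eqref{eF} and \eqref{eS0} give
\begin{equation}
M=n^2(1+x)^2,\qquad\frac1a=n^2\,\frac{(1-x)(3+4x+3x^2)}{2(1+x^2)}.
\end{equation}
Thus $x<1$. Equation \eqref{eD} fixes $n^2=20(1+x^2)/Q$, and with \eqref{eA} we obtain family II.

If $a_1\neq a_2$, then \eqref{fact} gives $b=2P(1-x)/[S(1+x^2)]$, so again $x<1$. With $\lambda=S^2/P>4$, equation \eqref{eF} and the sum of the two equations \eqref{eS0} become
\begin{equation}
MS=(1-x)(\lambda-2\delta),\qquad\lambda-(\lambda-2)\delta=2\delta(\lambda-2\delta).
\end{equation}
The second is $(3\delta-1)\lambda=2\delta(1+2\delta)$. Since $0<\delta\leq1$, it has a solution $\lambda>4$ exactly when $1/3<\delta<1/2$, which is the range of $x$ stated above. Equation \eqref{eD} is $(1-x)(3\lambda-4\delta)=20S$, and this fixes $S$ and gives $M=4(2-\delta)$. We obtain family III. In each case we have solved all of \eqref{eA}--\eqref{eR}, so the classification is complete.

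Families I and II reduce to the Klebanov-Witten background at $\eta=0$ and $x=0$. Family III breaks the symmetry between the two spheres and branches off family II at $x=2-\sqrt3$. For example, at $x=1/3$ it has $a_1=5/9$, $a_2=b=1/9$, $c_0=3/5$, $y=27/5$ and $m=24/5$.

Notice that $y=0$ implies $c_0=0$ and conversely, so the mCYBE cannot be used on only one factor of $\AT$. Moreover, the Sasaki-Einstein metric occurs only for $Y=0$. This is evident for families I and III. In family II it would require $n^2=4$, that is $x(2-3x+2x^2+5x^3)=0$, whose only nonnegative root is $x=0$. Therefore the deformation of \cite{RRS21}, which starts from the Sasaki-Einstein metric, cannot be completed to a solution of the form \eqref{map} with five-form flux.

\subsection{\texorpdfstring{$\eta$}{eta}-Deformed Klebanov-Witten Background}

Any real $r$-matrix with the appropriate $Y$ now gives a solution. All three families have $c_0\geq0$, so we can take
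\begin{equation}\label{rDJ}
r=\varkappa\,r_0-\sum_\al\frac{s_\al}{a_\al}\,X^\al_1\wedge X^\al_2,\qquad\varkappa^2=c_0,\qquad s_\al^2=c_\al,
\end{equation}
where $r_0$ is the Drinfeld-Jimbo $r$-matrix of appendix \ref{app:so}. From \eqref{killframe} the bivector is
\begin{equation}
\beta=\varkappa\left(\rho\,\p_\rho\wedge\p_t+\tan\zeta\,\p_\zeta\wedge\p_{\psi_1}\right)+\sum_\al\left(s_\al\cos\theta_\al\,e_{2\al-1}\wedge e_{2\al}+q_\al\,e_{2\al}\wedge e_5\right),
\end{equation}
with $q_\al=s_\al\sqrt{b/a_\al}\,\sin\theta_\al$. The $AdS_5$ block of $g^{-1}+\beta$ splits into blocks of size at most two. The $T^{1,1}$ block is inverted by taking the Schur complement of its $4\times4$ part, which is
\begin{equation}
\Gamma=1+\frac{q_1^2}{\Delta_1}+\frac{q_2^2}{\Delta_2},\qquad\Delta_\al=1+s_\al^2\cos^2\!\theta_\al.
\end{equation}
Let us also define
\begin{equation}
\begin{gathered}
\Delta_-=1-\varkappa^2\rho^2,\qquad\Delta_+=1+\varkappa^2\rho^4\sin^2\!\zeta,\\
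\vartheta=e^5+\sum_\al\frac{s_\al q_\al\cos\theta_\al}{\Delta_\al}\,e^{2\al-1},\qquad\chi=\sum_\al\frac{q_\al}{\Delta_\al}\,e^{2\al}.
\end{gathered}
\end{equation}
In the region $|\varkappa|\rho<1$ the metric is
\begin{equation}\label{Gfinal}
\begin{aligned}
ds^2={}&\frac1{\Delta_-}\left(-(1+\rho^2)dt^2+\frac{d\rho^2}{1+\rho^2}\right)+\frac{\rho^2}{\Delta_+}\left(d\zeta^2+\cos^2\!\zeta\,d\psi_1^2\right)+\rho^2\sin^2\!\zeta\,d\psi_2^2\\
&+\sum_\al\frac{a_\al}{\Delta_\al}\left(d\theta_\al^2+\sin^2\!\theta_\al\,d\phi_\al^2\right)+\frac{\vartheta^2-\chi^2}\Gamma,
\end{aligned}
\end{equation}
whose first line is the $\eta$-deformed $AdS_5$ of \cite{ABF}. The $B$-field, the dilaton and the Killing vector are
\begin{gather}
B=-\frac{\varkappa\rho}{\Delta_-}\,dt\wedge d\rho-\frac{\varkappa\rho^4\sin\zeta\cos\zeta}{\Delta_+}\,d\zeta\wedge d\psi_1-\sum_\al\frac{s_\al\cos\theta_\al}{\Delta_\al}J_\al+\frac{\vartheta\wedge\chi}\Gamma,\\
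e^{-2\Phi}=\Delta_-\Delta_+\Delta_1\Delta_2\Gamma,\qquad I=\varkappa\left(4\p_t+2\p_{\psi_1}\right)+\sum_\al\frac{s_\al}{a_\al}\,\p_{\phi_\al}+\frac\nu{\sqrt b}\,\p_{\phi_3}.
\end{gather}

To get the RR fields, denote by a prime the substitution $J_\al\to J_\al-s_\al\cos\theta_\al$ in $\varphi$ and $\tilde\varphi$. This is the action of the terms $\iota_{2\al-1}\iota_{2\al}$ in $e^\Omega$. Then
\begin{equation}\label{Ffinal}
e^B\wedge F=e^5\wedge\varphi'+\sum_\al q_\al\,\iota_{2\al}\varphi'+\mathcal V\wedge\tilde\varphi',
\end{equation}
where
\begin{equation}
\mathcal V=e^\Omega\vol_A=\rho^3\left(\varkappa\rho+dt\wedge d\rho\right)\wedge\left(\sin\zeta\cos\zeta\,d\zeta\wedge d\psi_1-\varkappa\sin^2\!\zeta\right)\wedge d\psi_2.
\end{equation}
Equations \eqref{Gfinal}--\eqref{Ffinal} are the complete background for each of the three families.

They are simplest for family I, with $s_1=s_2=\eta$. The parameters acting on $AdS_5$ and on $T^{1,1}$ are then related by $\varkappa=2\eta/(1-\eta^2)$. This is the relation familiar from $AdS_5\times S^5$ \cite{ABF}, and here it is a consequence of the field equations. We have
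\begin{equation}
q_\al=\eta\sqrt{\frac{2}{3(1-\eta^2)}}\,\sin\theta_\al,\qquad I=\varkappa\left(4\p_t+2\p_{\psi_1}+3\p_{\phi_1}+3\p_{\phi_2}+6\p_{\phi_3}\right),
\end{equation}
and
\begin{equation}\label{FI}
e^B\wedge F=\frac4{1-\eta^2}\left(\mathcal U+\mathcal V\wedge z_1\wedge z_2\right),
\end{equation}
with
\begin{equation}
\begin{gathered}
\mathcal U=e^5\wedge u_1\wedge u_2-\frac\eta3\left(\sin^2\!\theta_1\,d\phi_1\wedge u_2+\sin^2\!\theta_2\,d\phi_2\wedge u_1\right),\\
u_\al=\eta(1-\cos\theta_\al)+J_\al,\qquad z_\al=1+\eta^2\cos\theta_\al-\eta J_\al.
\end{gathered}
\end{equation}
As a check, direct differentiation shows that $d-\iota_I$ annihilates each of $u_\al$, $z_\al$, $\mathcal V$ and $\mathcal U$, as required by \eqref{gse3}.

The six Cartan generators $\p_t,\p_{\psi_1},\p_{\psi_2},\p_{\phi_1},\p_{\phi_2},\p_{\phi_3}$ commute and leave \eqref{rDJ} invariant. Adding to $r$ any bivector built from them changes neither $Y$ nor $I$. Each family therefore extends, through \eqref{map}, to solutions with $1+15$ parameters.

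\subsection{Dipole and Nonrelativistic Limits}

For $Y=0$ the classification leaves only the Klebanov-Witten seed, with $\hat F=4(e^{12345}+\vol_A)$ and $\hat I=0$. Every solution of the CYBE then gives a background, in agreement with \cite{BW18}. Consider $r=\Pi\wedge K$, where $\Pi$ is a translation in Poincar\'e coordinates and
\begin{equation}
K=\mu_3\,\p_{\phi_3}-2\mu_1\,\p_{\phi_1}-2\mu_2\,\p_{\phi_2}.
\end{equation}
Since $\beta$ and $B$ have one leg in each factor, $\Omega\hat F=0$ and $B\wedge\hat F=0$. Denoting by $\flat$ the one-form dual to a vector with respect to $g$, we find
\begin{equation}
\begin{gathered}
G=g-e^{2\Phi}\left(|K|^2\,\Pi^\flat\Pi^\flat+|\Pi|^2K^\flat K^\flat\right),\qquad B=-e^{2\Phi}\,\Pi^\flat\wedge K^\flat,\\
e^{-2\Phi}=1+|\Pi|^2|K|^2,\qquad F=\hat F,\qquad I=0.
\end{gathered}
\end{equation}
The choices $\Pi=\p_3$ and $\Pi=\p_-$ give the dipole and Schr\"odinger metrics of \cite{RRS20}, together with their dilaton and RR fields. These also follow from TsT transformations \cite{Imeroni,BKP}.

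Both are limits of the twisted family I. In suitable Poincar\'e coordinates $\p_{\psi_2}=x^2\p_3-x^3\p_2$. Add $L^{-1}\p_{\psi_2}\wedge K$ to \eqref{rDJ} and translate $x^2\to x^2+L$. The translated $r_0$ is a polynomial in $L$ of degree at most four. Setting $\eta=L^{-5}$ and letting $L\to\infty$, the $r$-matrix tends to $\p_3\wedge K$ and the seed tends to the Klebanov-Witten one. An infinite boost along $x^3$, with a compensating rescaling of $K$, then gives $\p_-\wedge K$.

\section{Conclusions}\label{sec:concl}

We have extended the Yang-Baxter deformations of $\AT$ from abelian $r$-matrices and NSNS fields to solutions of the mCYBE and complete backgrounds. The field equations allow three families of seeds, all of them different from the Sasaki-Einstein one when $Y\neq0$. By \cite{WT}, the resulting backgrounds support kappa-symmetric Green-Schwarz strings, although no supercoset is available.

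When $Y\neq0$ the projection of $r$ on each $\su(2)$ is nonzero, and so is that of $I$. These backgrounds therefore solve the generalized equations with $I\neq0$, like the original $\eta$-deformation of $AdS_5\times S^5$. Our classification covers invariant seeds with five-form flux and no $B$-field, and it does not exclude RR fields which are not of the form \eqref{map}. We make no claim about integrability.

It would be interesting to know whether family I has a hidden $q$-deformed $\su(2,2|1)$ symmetry, as its similarity with the $AdS_5\times S^5$ case suggests. Since \eqref{s1}--\eqref{s3} do not use the particular geometry of $T^{1,1}$, they can also be applied to other homogeneous spaces which are not symmetric.

\appendix

\section{Derivation of the seed equations}\label{app:eq}

\paragraph{The field equations on $TM\oplus T^*M$.} We use the formulation of \cite{GF,SV}. Sections $u=U+\xi$ and $v=V+\xi'$ of $E=TM\oplus T^*M$ have the pairing $\langle u,v\rangle=\xi(V)+\xi'(U)$ and the bracket $[u,v]=[U,V]+\Lie_U\xi'-\iota_Vd\xi$. Let $\pi$ be the projection to $TM$. The NSNS fields define the orthogonal subbundles $E_\pm=\{U+(B\pm G)U\}$ and the divergence
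\begin{equation}
\dv u=\frac{\Lie_{\pi u}\left(e^{-2\Phi}\vol_G\right)}{e^{-2\Phi}\vol_G}-2\langle u,I\rangle.
\end{equation}
By sections 3 and 4 of \cite{SV}, the left-hand side of \eqref{gse1}, evaluated on $\pi u$ and $\pi v$ for $u\in E_+$ and $v\in E_-$, is
\begin{equation}\label{gric}
\GRic(u,v)=\dv[v,u]_+-\pi v\,(\dv u)-\mathrm{Tr}_{E_+}\big[[\,\cdot\,,v]_-,u\big]_+,
\end{equation}
where the subscripts are projections to $E_\pm$. The left-hand side of \eqref{gse2} is
\begin{equation}\label{gscal}
\mathcal S=-2\,\pi e^{+a}(\dv e^+_a)-\dv e^{+a}\dv e_a^++\tfrac1{24}C_{abc}C^{abc}-\tfrac18\bar C_{abc}\bar C^{abc}.
\end{equation}
Here $e_a^\pm$ are frames of $E_\pm$ projecting to orthonormal frames of $G$, $C_{abc}=\langle[e^+_a,e^+_b],e^+_c\rangle$, $\bar C_{abc}=\langle[e^+_a,e^+_b],e^-_c\rangle$, and indices are raised with the flat metric.\footnote{$\mathcal S$ is $-2$ times the generalized scalar curvature of \cite{SV}. The signs in \eqref{gse1} and \eqref{gse2} can be checked by repeating the calculation below with $D$ the Levi-Civita connection of $G$, the last term of \eqref{bracket} replaced by $-H(\pi u,\pi v,\pi w)$, and $\hat I$ replaced by $\X$.}

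\paragraph{The deformed bracket.} Put $u_i=\langle u,K_i\rangle$ and $\tilde u^j=r^{ji}u_i$. The map $\Psi u=u+\tilde u^jK_j$ preserves the pairing. The first relation in \eqref{map} says that $E_\pm$ consists of the sections $\Psi U^\pm$, where $U^\pm=U\pm g(U,\cdot)$. With $\nabla$ the Levi-Civita connection of $g$ and $\Lie_j=\Lie_{K_j}$, define
\begin{equation}
D_u=\nabla_U+\tilde u^j\Lie_j.
\end{equation}
This operator is linear over functions in $u$, differentiates functions along $\pi\Psi u$, and preserves $g$ and every $\g$-invariant tensor annihilated by $\nabla$. On $\g$-invariant tensors it acts as $\nabla_U$. The Leibniz rules of the bracket give
\begin{equation}
[\Psi u,\Psi v]=[u,v]+\tilde u^j\Lie_jv-\tilde v^j\Lie_ju+\left(\pi\Psi u\,(\tilde v^j)-\pi\Psi v\,(\tilde u^j)\right)K_j+\tilde u^j\tilde v^l[K_j,K_l],
\end{equation}
because the remaining terms $v_j\,d\tilde u^j+\tilde v^j du_j$ cancel. We pair this with $\Psi w$ and use
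\begin{equation}
\langle[u,v],K_l\rangle=U(v_l)-V(u_l)+\langle\Lie_lu,v\rangle,\qquad K_j(v_l)=\langle\Lie_jv,K_l\rangle+\langle v,[K_j,K_l]\rangle.
\end{equation}
Writing the undeformed bracket in terms of $\nabla$, we obtain
\begin{equation}\label{bracket}
\langle[\Psi u,\Psi v],\Psi w\rangle=\langle D_uv-D_vu,w\rangle+\langle D_wu,v\rangle+Y^{ijk}u_iv_jw_k.
\end{equation}
Since $e^{-2\Phi}\vol_G=\vol_g$, the divergence is
\begin{equation}\label{divD}
\dv\Psi u=\nabla\!\cdot\!U+K_j(\tilde u^j)-2\langle u,I\rangle=\mathrm{Tr}\,(Du)-2\langle u,\hat I\rangle.
\end{equation}
Finally, $[\Lie_j,\nabla_U]=\nabla_{[K_j,U]}$ gives the curvature
\begin{equation}\label{curv}
\begin{aligned}
\mathcal C(u,v)&\equiv[D_u,D_v]-D_{D_uv-D_vu}\\
&=\mathrm{Riem}(U,V)+r^{li}\big(\xi'(\nabla_UK_i)-\xi(\nabla_VK_i)\big)\Lie_l+Y^{ijk}u_iv_j\Lie_k.
\end{aligned}
\end{equation}

From now on $\Psi$ is left implicit, $e_a$ is an orthonormal frame of $g$, and $D^\pm_U=D_{U^\pm}$. For invariant $Y$ the tensor $W$ is symmetric, so that
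\begin{equation}\label{divY}
\nabla^c\Y_{abc}=W_{ab}-W_{ba}=0.
\end{equation}
We also have $\nabla_m\beta^{mn}=(I-\hat I)^n$. The divergence of multivectors is a derivation of the Schouten bracket \cite{Koszul}, so \eqref{divY} implies $\Lie_{I-\hat I}\beta=0$. Since $\hat I$ is central in $\g$, the vector $I$ preserves $\beta$ and the seed, and hence all the fields \eqref{map}.

\paragraph{The Ricci tensor.} From \eqref{bracket},
\begin{equation}
[V^-,U^+]_+=\left(D^-_VU+\tfrac12\Y(U,V,\cdot)\right)^+,\qquad[Z^+,V^-]_-=\left(D^+_ZV-\tfrac12\Y(Z,V,\cdot)\right)^-.
\end{equation}
Substituting these and \eqref{divD} in \eqref{gric}, we get
\begin{equation}\label{ricstep}
\begin{aligned}
\GRic(U^+,V^-)={}&g\big(\mathcal C(e_c^+,V^-)U,e^c\big)+\tfrac12\Y^{cbd}V_b\left(D^+_d+D^-_d\right)U_c\\
&+\left(\tfrac12\nabla^c\Y_{abc}+\tfrac14\Y_{acd}\Y_b{}^{cd}+2\nabla_b\hat I_a-\Y_{abc}\hat I^c\right)U^aV^b.
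\end{aligned}
\end{equation}
For one argument in $E_+$ and the other in $E_-$, the middle term of \eqref{curv} vanishes by the Killing equation. Using $\Lie_kU=\nabla_{K_k}U-\nabla_UK_k$, the first term of \eqref{ricstep} is then
\begin{equation}
\left(R_{ab}+W_{ab}\right)U^aV^b-\Y^{cbd}V_b\nabla_dU_c.
\end{equation}
As $D^+_d+D^-_d=2\nabla_d$, the derivatives of $U$ cancel. By \eqref{divY}, what remains is the left-hand side of \eqref{s1}.

\paragraph{The scalar equation.} Let
\begin{equation}
\omega_{abc}=g(\nabla_ae_b,e_c),\qquad\lambda_{jbc}=g(\Lie_je_b,e_c)=K_j^d\omega_{dbc}-\nabla_bK_{jc},\qquad\tau_{abc}=r^{ji}K_{ia}\lambda_{jbc}.
\end{equation}
Then $\gamma^\pm_{abc}\equiv g(D^\pm_ae_b,e_c)=\omega_{abc}\pm\tau_{abc}$. With $t_b=\gamma^{+a}{}_{ba}$, equations \eqref{bracket} and \eqref{divD} give
\begin{equation}
C_{abc}=2\left(\gamma^+_{abc}+\gamma^+_{bca}+\gamma^+_{cab}\right)+\Y_{abc},\qquad\bar C_{abc}=2\gamma^-_{cab}-\Y_{abc},\qquad\dv e^+_b=t_b-2\hat I_b.
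\end{equation}
Hence, using $\nabla\!\cdot\!\hat I=0$,
\begin{equation}\label{scalstep}
\mathcal S=\left[-2\,\pi e^{+b}(t_b)-t^bt_b+\gamma^+_{abc}\gamma^{+bca}\right]+2\omega_{abc}\tau^{abc}+\omega_{abc}\Y^{abc}-\tfrac1{12}\Y_{abc}\Y^{abc}-4\hat I^2.
\end{equation}
By the definition of $\mathcal C$, the square bracket equals $g(\mathcal C(e^+_a,e^+_b)e^b,e^a)$. The three terms of \eqref{curv} contribute to it, in order,
\begin{equation}
R,\qquad-2r^{li}\nabla^aK_i^b\,\lambda_{lab}=-2\omega_{abc}\tau^{abc},\qquad Y^{ijk}K_i^aK_j^b\lambda_{kba}=-\omega_{abc}\Y^{abc}-W^a{}_a,
\end{equation}
where we used $r^{li}\lambda_{iab}\lambda_l{}^{ab}=0$. The spin connection drops out of \eqref{scalstep}, which becomes the left-hand side of \eqref{s2}.

\paragraph{The RR fields.} Writing $\iota_i=\iota_{K_i}$, the Cartan relations give
\begin{equation}
[d,\Omega]=r^{ij}\iota_j\Lie_i+\iota_{I-\hat I},\qquad[[d,\Omega],\Omega]=-\tfrac13Y^{ijk}\iota_i\iota_j\iota_k,
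\end{equation}
and the higher commutators vanish. Therefore
\begin{equation}
e^{-\Omega}(d-\iota_I)\,e^\Omega=d+r^{ij}\iota_j\Lie_i-\iota_{\hat I}-\tfrac16Y^{ijk}\iota_i\iota_j\iota_k.
\end{equation}
Since $\Lie_i\hat F=0$, equation \eqref{gse3} is equivalent to \eqref{s3}.

It remains to transform the source. A section acts on forms by $u\cdot{}=\iota_U+\xi\wedge$. For $\mathcal P=e^B\wedge F$, $u\in E_+$ and $v\in E_-$, equation \eqref{source} can be written as
\begin{equation}
T(G,F)(\pi u,\pi v)=\tfrac18\left\langle e^{-B}\wedge u\cdot\mathcal P,\;e^{-B}\wedge v\cdot\mathcal P\right\rangle_G.
\end{equation}
Let $\Gamma_+$ be the Clifford product of a frame $e_a^+$ projecting to a positively oriented orthonormal frame of $G$. It is standard \cite{HKZ,CSW} that, with signs independent of the background, self-duality is the condition $\Gamma_+\mathcal P=\pm\mathcal P$, and that for even forms
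\begin{equation}
\left\langle e^{-B}\wedge\mathcal P_1,e^{-B}\wedge\mathcal P_2\right\rangle_G\vol_G=\pm\left(\mathcal P_1,\Gamma_+\mathcal P_2\right),
\end{equation}
where $(\,,)$ is the Mukai pairing. The operator $e^\Omega$ preserves this pairing and satisfies $e^\Omega(u\cdot{})e^{-\Omega}=\Psi u\cdot{}$. Moreover $\pi\Psi e_a^+=(1+\beta g)e_a$ is positively oriented when $\det(1+\beta g)>0$. It follows that $F$ is self-dual and that
\begin{equation}
T(G,F)(\pi\Psi U^+,\pi\Psi V^-)\,\vol_G=T(g,\hat F)(U,V)\,\vol_g.
\end{equation}
As $\vol_G=e^{2\Phi}\vol_g$, the right-hand side of \eqref{gse1} becomes that of \eqref{s1}. This completes the derivation.

\section{An \texorpdfstring{$r$}{r}-matrix for the \texorpdfstring{$\so(2,4)$}{so(2,4)} algebra}\label{app:so}

We embed $AdS_5$ by
\begin{equation}
Z_0+iZ_{0'}=\sqrt{1+\rho^2}\,e^{it},\qquad Z_1+iZ_2=\rho\cos\zeta\,e^{i\psi_1},\qquad Z_3+iZ_4=\rho\sin\zeta\,e^{i\psi_2}.
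\end{equation}
A basis of $\so(2,4)$ consists of the rotations $M_{00'}=\p_t$ and $M_{AB}=Z_A\p_B-Z_B\p_A$, with $A,B=1,\dots,4$, and the boosts $M_{0A}=Z_0\p_A+Z_A\p_0$ and $M_{0'A}=Z_{0'}\p_A+Z_A\p_{0'}$. Let $h$ be the invariant form which is diagonal in this basis, equal to $+1$ on boosts and $-1$ on rotations. Then $h^{ij}K_i^mK_j^n=g^{mn}$, as can be seen at $\rho=0$. We normalize
\begin{equation}
Y_0^{ijk}=h^{il}h^{jm}f_{lm}{}^k.
\end{equation}
The Killing form is $8h$, so $\frac12Y_0^{ijk}f_{ij}{}^l=-4h^{kl}$, which gives the $AdS_5$ part of $W$ in \eqref{YW}. The trivector of $Y_0$ vanishes because $AdS_5$ has no invariant three-form.

Now consider
\begin{equation}
r_0=\sum_{A=1}^4M_{0A}\wedge M_{0'A}-\sum_{A=3}^4M_{1A}\wedge M_{2A}.
\end{equation}
The operator $\mathsf R=r_0h$ vanishes on the Cartan subalgebra spanned by $M_{00'},M_{12},M_{34}$. Up to a sign in each case, it acts as $\mathrm{ad}\,M_{00'}$ on the boosts and as $\mathrm{ad}\,M_{12}$ on the remaining four rotations. It is thus $i$ on the positive roots and $-i$ on the negative roots of a lexicographic ordering. This is the Drinfeld-Jimbo operator, which satisfies
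\begin{equation}
[\mathsf RU,\mathsf RV]-\mathsf R\big([\mathsf RU,V]+[U,\mathsf RV]\big)=[U,V],
\end{equation}
or equivalently $Y=Y_0$. In coordinates,
\begin{equation}
\sum_{A=1}^4M_{0A}\wedge M_{0'A}=\rho\,\p_\rho\wedge\p_t,\qquad\sum_{A=3}^4M_{1A}\wedge M_{2A}=-\tan\zeta\,\p_\zeta\wedge\p_{\psi_1}.
\end{equation}
Finally, $[M_{0A},M_{0'A}]=\p_t$ for each $A$, and $[M_{1A},M_{2A}]=-\p_{\psi_1}$ for $A=3,4$, so that $\frac12r_0^{ij}[K_i,K_j]=4\p_t+2\p_{\psi_1}$.

\end{document}
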